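\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}

\def\R{{\mathbb R}}
\def\cW{{\mathcal W}}
\def\cU{{\mathcal U}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\var}{var}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{On the Kaufman--Thomas conjecture for
polynomial, analytic, and smooth vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider a vector field on an open box in $\R^n$
and the signed interaction graphs defined by its Jacobian matrix.
Kaufman and Thomas conjectured that two nondegenerate steady states can exist only if
a circuit changes sign or two nuclei (covers of the vertices by disjoint circuits) have opposite signs.
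We prove the conjecture for polynomial vector fields on $\R^n$, in every dimension,
and we disprove it in general.
More precisely, it holds for analytic vector fields if and only if $n \le 2$,
and for smooth vector fields if and only if $n=1$.
One counterexample is a quadratic system on the positive orthant of $\R^3$
with two asymptotically stable steady states.
Another one has infinitely many such states and a Jacobian matrix that is nonsingular everywhere.
Moreover, we show that analytic counterexamples require two interactions to change sign together.
Finally, we discuss chemical reaction networks, for which a stronger form of the conjecture holds.
\end{abstract}

\section{Introduction}

Let $\Omega \subseteq \R^n$ be an open box, that is, a product of (possibly unbounded) open intervals.
For a differentiable map $F=(f_1,\ldots,f_n) \colon \Omega \to \R^n$, consider the system
\[
\dot x = F(x)
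\]
with Jacobian matrix $J = (J_{ij}) = (\partial f_i / \partial x_j)$.
A steady state is a zero $a$ of $F$, and it is {\em nondegenerate} if $\det J(a) \neq 0$.
At every point $x \in \Omega$, the {\em interaction graph} $G(x)$ has the vertices $1,\ldots,n$
and an edge $j \to i$ with sign $\sign J_{ij}(x)$ whenever $J_{ij}(x) \neq 0$.
A {\em circuit} is a simple directed cycle (possibly a loop),
and its sign is the product of the signs of its edges.
A {\em nucleus} (or Hamiltonian hooping) is a set of disjoint circuits that covers all vertices.
Its sign is $(-1)^{p+1}$, where $p$ is the number of its positive circuits.

In models of gene regulation, the graphs are often known while the kinetics is not,
and several steady states are interpreted as several cell types.
Thus one asks what multistationarity implies for the graphs.
Thomas~\cite{Thomas1981} conjectured that some $G(x)$ must contain a positive circuit,
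and Soul\'e~\cite{Soule2003} proved this in full generality.
In 2001, Kaufman and Thomas~\cite{ThomasKaufman2001} proposed a stronger rule.
We use the formulation in \cite[Section~2.4]{Soule2003}.

\begin{con}[Kaufman--Thomas] \label{con}
If $F$ has two nondegenerate zeros, then at least one of the following holds.
\begin{itemize}
\item[(N)]
For some $x \in \Omega$, the graph $G(x)$ has two nuclei of opposite signs.
\item[(V)]
There is a {\em variable circuit}, that is,
a circuit that is positive in $G(x)$ and negative in $G(x')$ for some $x,x' \in \Omega$.
\end{itemize}
\end{con}

Soul\'e proved the conjecture if some $G(x)$ has a loop at every vertex,
and in the plane up to one exceptional case, see Theorem~\ref{soule}.
Later, Kaufman, Soul\'e, and Thomas~\cite{KST2007} obtained a necessary condition of the same type
under an extra hypothesis on the sign changes of the entries of $J$.
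To our knowledge, the conjecture has remained open,
even for polynomial maps and even for $n=2$.

We show that the answer depends on the class of maps and on the domain.

\begin{thm} \label{main}
\mbox{}
\begin{itemize}
\item[(a)]
Conjecture~\ref{con} holds for polynomial maps on $\Omega = \R^n$, for every $n$.
\item[(b)]
It holds for real analytic maps if and only if $n \le 2$.
For every $n \ge 3$, it fails for a quadratic map on $\R^n_{>0}$ and for an analytic map on $\R^n$.
\item[(c)]
It holds for $C^\infty$-maps if and only if $n=1$.
\end{itemize}
The counterexamples in (b) and (c) can be chosen such that
the steady states in question are asymptotically stable
and all nuclei, at all points of $\Omega$, have the same sign.
\end{thm}

In particular, allowing the two nuclei in (N) to occur at different points does not save the conjecture.

The difficulty is that two edges of a circuit can change sign together, leaving the sign of the circuit unchanged.
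Our counterexamples exploit this.
For polynomial maps on $\R^n$, such sign changes are restricted
by the behavior of $J$ at the two ends of the coordinate lines.
We combine this restriction with Hall's marriage theorem
to find a nucleus in which no edge changes sign.
Then uniqueness follows from the univalence theorem of Gale and Nikaid\^o~\cite{GaleNikaido1965},
in the form given by Soul\'e.

\subsection*{Organization of the work and main results}

In Section~\ref{sec:graphs}, we express (N) and (V) in terms of the Jacobian matrix
and recall previous results on uniqueness.

In Section~\ref{sec:poly}, we prove the conjecture for polynomial maps on $\R^n$, see Theorem~\ref{poly}.
The key step is Lemma~\ref{fixed}.

In Section~\ref{sec:counter}, we give the counterexamples
and complete the proof of Theorem~\ref{main}.
In Subsection~\ref{sec:nonsing}, we show that the conjecture also fails for local diffeomorphisms.

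In Section~\ref{sec:robust}, we describe the sign changes that every analytic counterexample must have,
see Theorem~\ref{together},
and deduce the conjecture for generic polynomial maps on the positive orthant.
In Section~\ref{sec:crn}, we turn to chemical reaction networks.

Appendix~\ref{app} contains a standard fact about real polynomials.

\subsection*{Notation}

We write $[n]=\{1,\ldots,n\}$.
A real function {\em changes sign} if it takes both positive and negative values.
An edge $j \to i$ changes sign if $J_{ij}$ does.
For a polynomial $p$, we denote its degree in $x_j$ by $\deg_j p$,
and for $p \neq 0$, we set $\var(p) = \{ j \mid \deg_j p > 0 \}$.
For $U \subseteq [n]$, we write $x_U$ and $F_U$ for the components with indices in $U$.

\section{Interaction graphs} \label{sec:graphs}

For a permutation $\pi$ of $[n]$, let
\[
t_\pi = \sign(\pi) \prod_{i=1}^n J_{i,\pi(i)}
\]
be the corresponding {\em term} of $\det J$.
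The edges $\pi(i) \to i$ form a nucleus of $G(x)$ if and only if $t_\pi(x) \neq 0$.
A circuit of length $\ell$ and sign $s$ contributes the factor $(-1)^{\ell+1} s$ to the sign of $t_\pi(x)$.
Hence the sign of the nucleus is $(-1)^{n+1} \sign t_\pi(x)$, cf.~\cite[Lemma~1]{Soule2003}.
As a result,
\begin{itemize}
\item
(N) holds if and only if two terms of $\det J$ have opposite signs at some point, and
\item
(V) holds if and only if the product of the entries of $J$ along some circuit changes sign.
\end{itemize}

\begin{dfn}
The map $F$ is {\em coherent} if it has no variable circuit
and either $t_\pi \ge 0$ on $\Omega$ for all $\pi$, or $t_\pi \le 0$ on $\Omega$ for all $\pi$.
\end{dfn}

A coherent map satisfies neither (N) nor (V).

For analytic $F$, let $\Gamma$ be the unsigned graph with an edge $j \to i$ whenever $J_{ij} \not\equiv 0$.
It is the underlying graph of $G(x)$ for all $x$ in an open dense subset of $\Omega$.
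If $F$ has a nondegenerate zero, then $\Gamma$ has a nucleus.
We call a nucleus of $\Gamma$ {\em fixed} if none of its edges changes sign.

\subsection{Previous results on uniqueness}

We use two results from \cite{Soule2003}.
The first is derived there from the Gale--Nikaid\^o theorem.

\begin{thm}[Theorem~1$'$ in \cite{Soule2003}] \label{gn}
Let $F$ be differentiable on an open box $\Omega$.
If all principal minors of $J(x)$ are nonnegative for all $x \in \Omega$,
then $F$ has at most one nondegenerate zero.
\end{thm}

\begin{thm}[Theorems~2 and 3 in \cite{Soule2003}] \label{soule}
Let $F$ be differentiable on an open box and have two nondegenerate zeros.
Then (N) or (V) holds in each of the following cases.
\begin{enumerate}
\item
Some $G(x)$ has a loop at every vertex.
\item
$n=2$, unless $J_{11} J_{22} \equiv 0$, $J_{11} \not\equiv 0$, and $J_{22} \not\equiv 0$.
\end{enumerate}
\end{thm}

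For analytic maps, Soul\'e's argument for the first case can be applied to any fixed nucleus.

\begin{pro} \label{unique}
Let $F$ be analytic and have two nondegenerate zeros.
If $\Gamma$ has a fixed nucleus, then (N) holds.
\end{pro}
\begin{proof}
Assume that (N) does not hold.
Permuting the components of $F$ and multiplying some of them by $-1$
preserves the nondegenerate zeros,
and it changes the terms of $\det J$ only by their order and a common sign.
Hence we may assume that the fixed nucleus consists of the loops,
with $J_{ii} \ge 0$ and $J_{ii} \not\equiv 0$ for all $i$.

On an open dense set, all $J_{ii}$ are positive, and so all terms of $\det J$ are nonnegative there.
A term of a principal minor, multiplied by the remaining diagonal entries, is a term of $\det J$.
Thus all principal minors are nonnegative on this set and, by continuity, on $\Omega$.
This contradicts Theorem~\ref{gn}.
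\end{proof}

\section{Polynomial vector fields} \label{sec:poly}

In this section, $\Omega = \R^n$ and $F$ is polynomial.

\begin{thm} \label{poly}
If a polynomial map $F \colon \R^n \to \R^n$ has two nondegenerate zeros, then (N) or (V) holds.
\end{thm}

The theorem rests on the following lemma.

\begin{lem} \label{fixed}
Let $F \colon \R^n \to \R^n$ be polynomial and have no variable circuit.
If $\Gamma$ is strongly connected and has a nucleus, then it has a fixed nucleus.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{poly}]
Let $a \neq b$ be nondegenerate zeros.
If $\Gamma$ is strongly connected (in particular, if $n=1$),
the claim follows from Lemma~\ref{fixed} and Proposition~\ref{unique}.

Otherwise, we use induction on $n$.
There is a partition $[n] = U \cup U'$ into nonempty sets such that $F_U$ depends only on $x_U$.
Then $J$ is block triangular, and both diagonal blocks are nonsingular at $a$ and $b$.
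Define the polynomial map
\[
\tilde F =
\begin{cases}
\; x_U \mapsto F_U(x_U) & \text{if } a_U \neq b_U, \\
\; x_{U'} \mapsto F_{U'}(a_U,x_{U'}) & \text{if } a_U = b_U .
\end{cases}
\]
It has two nondegenerate zeros and hence satisfies (N) or (V).
A variable circuit of $\tilde F$ is also one of $F$.
If $\tilde F$ satisfies (N), then two terms of the determinant of one diagonal block
have opposite signs at some point of $\R^n$, and hence on a nonempty open set.
The determinant of the other block is a nonzero polynomial,
so one of its terms is nonzero at some point of this set.
Multiplying by it gives two terms of $\det J$ with opposite signs.
\end{proof}

For the rest of the proof, let $F$ be as in Lemma~\ref{fixed}.
We first describe where the edges of $\Gamma$ change sign.

\begin{dfn}
A {\em wall} is an irreducible real polynomial (up to a constant factor)
that changes sign on $\R^n$ and divides some nonzero entry of $J$.
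\end{dfn}

There are finitely many walls.
For a wall $w$ and an edge $j \to i$ of $\Gamma$,
let $m_w(j \to i)$ be the multiplicity of $w$ in $J_{ij}$, modulo $2$.
Since no circuit is variable, Lemma~\ref{parity} in Appendix~\ref{app} shows
that the sum of $m_w$ along every circuit is zero.
The same then holds along every closed directed walk.
Since $\Gamma$ is strongly connected,
the sum $d_w(i)$ of $m_w$ along a directed walk from $1$ to $i$ does not depend on the walk, and
\begin{equation} \label{cut}
m_w(j \to i) = d_w(i) + d_w(j) \pmod 2 .
\end{equation}
(This is the usual argument for the balance of signed graphs, cf.~\cite{Harary1953}.)

We say that $w$ {\em separates} two vertices $i,j$ if $d_w(i) \neq d_w(j)$.
Being separated by no wall is an equivalence relation on $[n]$,
and we refer to its equivalence classes simply as {\em classes}.
By \eqref{cut} and Lemma~\ref{parity}, an edge within a class does not change sign.
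Thus it suffices to find a nucleus in every class.

For a vertex $i$, let $N(i) = \{ j \mid j \to i \text{ is an edge of } \Gamma \}$,
and let $\cW(i)$ be the set of walls that separate $i$ from some vertex in $N(i)$.

\begin{lem} \label{walls}
Let $i \in [n]$.
\begin{itemize}
\item[(i)]
A wall that separates two vertices in $N(i)$ belongs to $\cW(i)$.
\item[(ii)]
If $w \in \cW(i)$, then $\var(w) \subseteq N(i)$.
\item[(iii)]
Let the wall $w$ separate $i$ from $j \in N(i)$, and let $j \notin \var(w)$ and $k \in \var(w)$.
Then some wall $w'$ with $j \in \var(w')$ separates $j$ from $k$.
\end{itemize}
\end{lem}
\begin{proof}
(i): The wall separates one of the two vertices from $i$.

(ii): By \eqref{cut}, $w$ divides a nonzero partial derivative of $f_i$.
Hence every variable of $w$ occurs in $f_i$.

(iii): Let $m = \deg_j f_i \ge 1$, and let $c$ be the coefficient of $x_j^m$ in $f_i$.
Then $\deg_j J_{ij} = m-1$, with leading coefficient $m c$.
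The wall $w$ divides $J_{ij}$ and does not involve $x_j$, so it divides $c$.
Hence $c$ involves $x_k$, and $\deg_j J_{ik} = m$, with leading coefficient $\partial c / \partial x_k$.
Therefore
\[
\deg_j (J_{ij} J_{ik}) = 2m-1
\]
is odd, and $J_{ij} J_{ik}$ has an irreducible factor $w'$ of odd multiplicity with $\deg_j w'$ odd.
On a generic line parallel to the $x_j$-axis, $w'$ has opposite signs at the two ends.
So $w'$ is a wall with $j \in \var(w')$.
By \eqref{cut}, its multiplicity in $J_{ij} J_{ik}$ equals $d_{w'}(j) + d_{w'}(k)$ modulo $2$.
Thus it separates $j$ from $k$.
\end{proof}

We can now verify Hall's condition in every class.

\begin{proof}[Proof of Lemma~\ref{fixed}]
Let $K$ be a class, $Q \subseteq K$, and
\[
A = K \cap \bigcup_{i \in Q} N(i) .
\]
We show that $|A| \ge |Q|$.
By Hall's theorem~\cite{Hall1935}, every class $K$ then has a permutation $\pi$
with $\pi(i) \in N(i)$ for all $i \in K$.
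Together, these permutations form a fixed nucleus.

For a set $\cU$ of walls, let $\var(\cU) = \bigcup_{w \in \cU} \var(w)$.
We call $\cU$ {\em admissible} if
\begin{itemize}
\item[(1)]
$\cW(i) \subseteq \cU$ for all $i \in Q$,
\item[(2)]
every wall that separates a vertex in $\var(\cU)$ from $K$ belongs to $\cU$, and
\item[(3)]
$\var(\cU) \cap K \subseteq A$.
\end{itemize}
By Lemma~\ref{walls}(ii), the set $\bigcup_{i \in Q} \cW(i)$ is admissible.
Let $\cU$ be a maximal admissible set,
and let $C \supseteq K$ be the set of vertices that are not separated from $K$ by any wall in $\cU$.
By (2), a vertex in $\var(\cU) \cap C$ is not separated from $K$ by any wall at all.
Hence, by~(3),
\begin{equation} \label{inA}
\var(\cU) \cap C \subseteq A .
\end{equation}

We claim that every edge $j \to r$ of $\Gamma$ with $j \in C$ and $r \notin C$ satisfies $j \in A$.
Choose a wall $w \in \cU$ that separates $r$ from $K$.
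It also separates $r$ from $j$, so $w \in \cW(r)$.
Choose $k \in \var(w)$.
Then $k \in \var(\cU)$, and $k \in N(r)$ by Lemma~\ref{walls}(ii).

First, we show that $\cU \cup \cW(r)$ is admissible.
Condition (1) is clear.
For (2) and (3), it suffices to consider a vertex $z \in \var(\cW(r))$.
By Lemma~\ref{walls}(ii), $z \in N(r)$.

(2): A wall that separates $z$ from $K$ separates either $z$ from $k$, or $k$ from $K$.
In the first case, it belongs to $\cW(r)$ by Lemma~\ref{walls}(i).
In the second case, it belongs to $\cU$ by (2) for $\cU$.

(3): Let $z \in K$. Then $w$ separates $r$ from $z$.
If $z \in \var(w)$, then $z \in \var(\cU)$.
Otherwise, Lemma~\ref{walls}(iii) gives a wall $w'$ with $z \in \var(w')$ that separates $z$ from $k$.
Since $z \in K$, condition (2) for $\cU$ gives $w' \in \cU$, and again $z \in \var(\cU)$.
In both cases, $z \in A$ by (3) for $\cU$.

By maximality, $\cW(r) \subseteq \cU$.
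Now, if $j \in \var(w)$, then $j \in \var(\cU)$.
Otherwise, Lemma~\ref{walls}(iii) gives a wall $w'$ with $j \in \var(w')$ that separates $j$ from $k$.
Since $j,k \in N(r)$, Lemma~\ref{walls}(i) gives $w' \in \cW(r) \subseteq \cU$, and again $j \in \var(\cU)$.
By \eqref{inA}, $j \in A$, as claimed.

Finally, choose any nucleus of $\Gamma$.
Let $q$ be the number of vertices in $Q$ whose predecessor in this nucleus lies in $C$.
By (1), these $q$ predecessors lie in $K$ and hence in $A$.
The other $|Q|-q$ vertices in $Q$ are endpoints of edges of the nucleus that enter $C$.
A union of circuits leaves $C$ as often as it enters it.
So at least $|Q|-q$ edges of the nucleus leave $C$, and by the claim, they start in $A$.
Every vertex starts exactly one edge of the nucleus.
Hence their starting points are distinct from each other and from the $q$ predecessors above,
and $|A| \ge q + (|Q|-q) = |Q|$.
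\end{proof}

The variable circuit in Theorem~\ref{poly} need not be part of a nucleus.

\begin{exa}
The map $F(x,y) = (-xy,\, x^2-1)$ has the nondegenerate zeros $(\pm 1,0)$.
The only nucleus is the circuit of length two, with $J_{12} J_{21} = -2x^2 \le 0$.
The only variable circuit is the loop with $J_{11} = -y$.
\end{exa}

\section{Counterexamples} \label{sec:counter}

Lemma~\ref{walls}(iii) uses that $F$ is polynomial and that $x_j$ ranges over the whole real line.
Neither assumption can be dropped from Theorem~\ref{poly}.

\subsection{Analytic maps in dimension three}

\begin{pro} \label{three}
Let $g \colon I \to \R$ and $h \colon I' \to \R$ be analytic functions on open intervals such that
\[
h'(y) > 0 \quad \text{and} \quad 1 + g''(x) \, h(y) > 0
\quad \text{for all } x \in I, \; y \in I' .
\]
Then the right-hand side of
\begin{equation} \label{sys3}
\dot x = z - x - g'(x) \, h(y) , \qquad
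\dot y = g(x) , \qquad
\dot z = x - z
\end{equation}
is coherent on $I \times I' \times I$.
If $\xi$ is a simple zero of $g$ and $\eta$ is a zero of $h$,
then $(\xi,\eta,\xi)$ is a nondegenerate, asymptotically stable steady state.
\end{pro}
\begin{proof}
The Jacobian matrix is
\[
J =
\begin{pmatrix}
-1 - g''(x) h(y) & -g'(x) h'(y) & 1 \\
g'(x) & 0 & 0 \\
1 & 0 & -1
\end{pmatrix} .
\]
There are at most four circuits.
The loops at $x$ and $z$ are negative, and the circuit $x \leftrightarrow z$ is positive.
The circuit $x \leftrightarrow y$ has the product $-g'(x)^2 h'(y) \le 0$.
So no circuit is variable.
The only term of $\det J$ that can be nonzero is $-g'(x)^2 h'(y) \le 0$.
Hence the map is coherent.

At the steady state $(\xi,\eta,\xi)$, the characteristic polynomial is
\[
\lambda^3 + 2 \lambda^2 + \beta \lambda + \beta
\quad \text{with} \quad \beta = g'(\xi)^2 h'(\eta) > 0 .
\]
Since $2\beta > \beta > 0$, all roots have negative real parts, by the Routh--Hurwitz criterion.
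\end{proof}

\begin{exa} \label{quad}
Let $I = I' = \R_{>0}$, $g(x) = \frac12 (x-1)(x-3)$, and $h(y) = y-1$.
Then $1 + g''(x) h(y) = y > 0$, and \eqref{sys3} becomes
\[
\dot x = z + 2y - xy - 2 , \qquad
\dot y = \tfrac12 (x-1)(x-3) , \qquad
\dot z = x - z .
\]
This quadratic system is coherent on $\R^3_{>0}$
and has the asymptotically stable steady states $(1,1,1)$ and $(3,1,3)$.
On $\R^3$, the loop $J_{11} = -y$ is variable, in agreement with Theorem~\ref{poly}.
\end{exa}

\begin{exa} \label{sin}
Let $I = I' = \R$, $g = \sin$, and $h = \tanh$.
Then \eqref{sys3} is coherent on $\R^3$,
and all points $(k\pi,0,k\pi)$ with $k \in {\mathbb Z}$ are asymptotically stable steady states.
\end{exa}

\subsection{Smooth maps in dimension two}

In the plane, a counterexample has to fall into the exceptional case of Theorem~\ref{soule}.
We construct one by letting the interactions be active in different regions.
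A similar idea underlies the counterexample of Richard and Comet~\cite{RichardComet2011}
to Thomas' conjecture on negative circuits.

Fix a $C^\infty$-function $H \colon \R \to [0,1]$ with
$H=0$ on $(-\infty,-1]$, $H=1$ on $[1,\infty)$, $H'>0$ on $(-1,1)$, and $H(0) = \frac12$.
Let $\kappa = H'(0)$.

\begin{pro} \label{two}
Let $u = x - \frac72 + H(y+3)$ and $v = -x - \frac72 + H(y-3)$.
The map $F \colon \R^2 \to \R^2$ given by
\begin{align*}
f_1(x,y) &= H(y+3) - H(y-3) H(-x) - \tfrac12 , \\
f_2(x,y) &= \tfrac12 - H(u) - H(v) H(y)
\end{align*}
is coherent.
The points $(3,-3)$ and $(-3,3)$ are nondegenerate, asymptotically stable steady states.
\end{pro}
\begin{proof}
We have
\begin{align*}
J_{11} &= H(y-3) H'(-x) \ge 0 , \\
J_{12} &= H'(y+3) - H'(y-3) H(-x) , \\
J_{21} &= -H'(u) + H'(v) H(y) , \\
J_{22} &= -H'(u) H'(y+3) - H'(v) H'(y-3) H(y) - H(v) H'(y) \le 0 .
\end{align*}
Thus neither loop is variable.
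Note that $u > -1$ implies $x > \frac32$, and $v > -1$ implies $x < -\frac32$.
Hence $J_{22} \neq 0$ implies $|x| > \frac32$, whereas $J_{11} \neq 0$ implies $|x| < 1$.
So $J_{11} J_{22} \equiv 0$.
Further,
\begin{align*}
J_{12} > 0 &\;\Rightarrow\; y < -2 , & J_{21} > 0 &\;\Rightarrow\; y > -1 , \\
J_{12} < 0 &\;\Rightarrow\; x < 1 , & J_{21} < 0 &\;\Rightarrow\; x > \tfrac32 .
\end{align*}
So $J_{12} J_{21} \le 0$ everywhere, and $F$ is coherent.

At $(3,-3)$, we have $u=0$, and at $(-3,3)$, we have $v=0$.
Both points are zeros of $F$, with Jacobian matrices
\[
\begin{pmatrix} 0 & \kappa \\ -\kappa & -\kappa^2 \end{pmatrix}
\quad \text{and} \quad
\begin{pmatrix} 0 & -\kappa \\ \kappa & -\kappa^2 \end{pmatrix} ,
\]
respectively. Both matrices have negative trace and positive determinant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) is Theorem~\ref{poly}.

Let $n=1$.
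If $F'$ does not change sign, then $F$ is monotone and vanishes between any two of its zeros,
which are therefore degenerate.
Hence the conjecture holds for all differentiable maps.
Let $n=2$ and $F$ be analytic.
Then $J_{11} J_{22} \equiv 0$ implies that one of the factors vanishes identically,
and the conjecture holds by Theorem~\ref{soule}.

Examples~\ref{quad} and~\ref{sin} give the counterexamples in (b) for $n=3$,
and Proposition~\ref{two} gives the one in (c) for $n=2$.
For larger $n$, we append equations $\dot x_i = 1 - x_i$.
This adds only negative loops, multiplies the nonzero terms of $\det J$ by a common sign,
and adds only eigenvalues equal to $-1$.
\end{proof}

\subsection{Local diffeomorphisms} \label{sec:nonsing}

In the examples above, there are points at which $G(x)$ has no nucleus.
Excluding such points does not save the conjecture either.

\begin{pro} \label{five}
On $\Omega = \R \times \R_{>0} \times (-1,1)^2 \times \R$, consider the system
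\begin{align*}
\dot \theta &= z - 3\theta + p \sin\theta - q \cos\theta , \\
\dot r &= 1 - r - p \cos^3\theta - q \sin^3\theta - 3 \sin^2\theta , \\
\dot p &= r \cos\theta - 1 , \\
\dot q &= r \sin\theta , \\
\dot z &= 3\theta - z .
\end{align*}
Its right-hand side is coherent, and $\det J < 0$ on $\Omega$.
All points $(2k\pi,1,0,0,6k\pi)$ with $k \in {\mathbb Z}$ are asymptotically stable steady states.
\end{pro}
\begin{proof}
With $s = \sin\theta$, $c = \cos\theta$, and the order $(\theta,r,p,q,z)$, we have
\[
J =
\begin{pmatrix}
-(3 - pc - qs) & 0 & s & -c & 1 \\
-3sc \, (2 - pc + qs) & -1 & -c^3 & -s^3 & 0 \\
-rs & c & 0 & 0 & 0 \\
rc & s & 0 & 0 & 0 \\
3 & 0 & 0 & 0 & -1
\end{pmatrix} .
\]
Since $|p|,|q|<1$, both expressions in parentheses are positive.
On the dense set where $sc \neq 0$, let $D$ be the diagonal matrix with the entries
$1$, $\sign(sc)$, $\sign s$, $\sign c$, $1$.
Then $DJD$ has the constant sign pattern
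\[
\begin{pmatrix}
- & 0 & + & - & + \\
- & - & - & - & 0 \\
- & + & 0 & 0 & 0 \\
+ & + & 0 & 0 & 0 \\
+ & 0 & 0 & 0 & -
\end{pmatrix} .
\]
The product along a circuit is the same for $J$ and $DJD$.
By continuity, no circuit is variable.

In a nonzero term of $\det J$, the rows $p,q$ use the columns $\theta,r$.
Hence the row $z$ uses the column $z$, and the rows $\theta,r$ use the columns $p,q$.
The resulting four terms are $-r s^6$, $-r s^2 c^4$, $-r c^2 s^4$, and $-r c^6$.
So the map is coherent, and $\det J = -r (s^4 + c^4) < 0$.

At the given steady states, $J$ splits into two blocks, for $(\theta,q,z)$ and for $(r,p)$.
Their characteristic polynomials are $\lambda^3 + 4\lambda^2 + \lambda + 1$ and $\lambda^2 + \lambda + 1$,
and all roots have negative real parts.
\end{proof}

\section{Robustness of counterexamples} \label{sec:robust}

In system \eqref{sys3}, the two edges of the circuit $x \leftrightarrow y$ change sign on the same planes.
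We show that every analytic counterexample has a coincidence of this kind.

For an edge $e$ of $\Gamma$ with entry $J_e$, let $Z_e$ be the set of points $x \in \Omega$
such that $J_e$ changes sign in every neighborhood of $x$.

\begin{thm} \label{together}
Let $F$ be analytic and have two nondegenerate zeros, and assume that (N) does not hold.
Then every nucleus of $\Gamma$ contains a circuit that
\begin{itemize}
\item
is variable, or
\item
has two edges $e \neq e'$ such that $Z_e \cap Z_{e'}$ has positive $(n-1)$-dimensional Hausdorff measure.
\end{itemize}
\end{thm}
\begin{proof}
By Proposition~\ref{unique}, the nucleus has an edge $e$ that changes sign.
Choose small balls in $\Omega$ on which $J_e$ is positive and negative, respectively.
The complement of $Z_e$ is the union of the open sets of points near which $J_e \ge 0$ and near which $J_e \le 0$.
These two sets are disjoint, since $J_e$ is analytic and not identically zero.
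So every segment between the two balls meets $Z_e$.
Hence some orthogonal projection of $Z_e$ to a hyperplane has interior points,
and $Z_e$ has positive $(n-1)$-dimensional measure.

Assume that the circuit of the nucleus through $e$ is not variable, and let $x \in Z_e$.
If $x \notin Z_{e'}$ for all other edges $e'$ of the circuit,
then near $x$ the product of their entries does not change sign, and it is nonzero on a dense set.
So the product along the whole circuit changes sign, a contradiction.
Hence $Z_e$ is covered by the finitely many sets $Z_e \cap Z_{e'}$, and one of them has positive measure.
\end{proof}

In particular, the coefficients in Example~\ref{quad} are necessarily special.

\begin{cor}
Fix a finite set of monomials for every component $f_i$.
For almost all real coefficients, the polynomial map $F$ satisfies Conjecture~\ref{con} on $\R^n_{>0}$.
\end{cor}
\begin{proof}
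The common zeros of two coprime polynomials have $(n-1)$-dimensional measure zero.
By Theorem~\ref{together}, a counterexample therefore has nonzero entries $J_{ij}$ and $J_{kl}$
with a common irreducible factor $w$ that vanishes somewhere in $\R^n_{>0}$.
Here $i \neq k$, since the two edges lie on one circuit.

For given $f_i$, there are finitely many possible $w$, and none of them divides a monomial.
Hence divisibility of $J_{kl}$ by $w$ is a nontrivial linear condition on the coefficients of $f_k$.
The coefficients for which such a common factor exists form a semialgebraic set,
and by Fubini's theorem, it has measure zero.
\end{proof}

\section{Applications to Chemical Reaction Networks} \label{sec:crn}

In a reaction network, the variables are concentrations,
and a species that is absent cannot be consumed.
That is, $F$ is continuous on $\R^n_{\ge0}$, and
\begin{equation} \label{inv}
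f_i(x) \ge 0 \quad \text{whenever} \quad x_i = 0 .
\end{equation}
For mass-action, Michaelis--Menten, and Hill kinetics, $F$ is also analytic on $\R^n_{>0}$.
Example~\ref{quad} violates \eqref{inv}, and this is unavoidable.

\begin{cor} \label{crn}
Let $F$ be continuous on $\R^n_{\ge0}$, analytic on $\R^n_{>0}$, and satisfy~\eqref{inv}.
If $F$ has two nondegenerate positive zeros, then (N) holds or some loop is variable.
\end{cor}
\begin{proof}
If $J_{ii} \equiv 0$, then $f_i \ge 0$ on $\R^n_{>0}$, by \eqref{inv}.
Every positive zero of $F$ is then a minimum of $f_i$ and hence degenerate.
So the loops form a nucleus of $\Gamma$.
If no loop is variable, this nucleus is fixed, and Proposition~\ref{unique} applies.
\end{proof}

Once all loops are known to be present, the weaker conclusion `(N) or (V)' also follows from Theorem~\ref{soule}.
Analyticity is needed, even for this weaker conclusion.

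\begin{exa}
With $H$ and $\kappa$ as in Section~\ref{sec:counter}, let
\[
\varphi(x,y) = \tfrac12 - (1-H(y)) \, H(x+3) - H(y) \, H(x-3)
\]
and $F(x,y) = (\varphi(x,y),\varphi(y,x))$.
Then $J_{11},J_{22} \le 0$ and $J_{12},J_{21} \ge 0$, so (V) does not hold.
The circuit of length two is present only for $|x|,|y|<1$, where both loops are absent.
So (N) does not hold either, although nuclei of opposite signs occur at different points.
Still, $\pm(3,3)$ are zeros, and at both, $J$ is $-\kappa$ times the identity.
Since $\varphi(-5,y) = \frac12$, the shifted map $F(x-5,y-5)$ satisfies \eqref{inv}.
\end{exa}

\appendix
\section*{Appendix}

\section{Sign changes of real polynomials} \label{app}

We use the sign-changing criterion, see Theorem~4.5.1 in \cite{BCR1998}:
if an irreducible polynomial $w \in \R[x_1,\ldots,x_n]$ changes sign on $\R^n$,
then every polynomial that vanishes on the real zero set of $w$ is divisible by $w$.

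\begin{lem} \label{parity}
A nonzero real polynomial $p$ changes sign on $\R^n$ if and only if
it has an irreducible factor of odd multiplicity that changes sign on $\R^n$.
\end{lem}
\begin{proof}
If there is no such factor, then $p$ is a product of polynomials that do not change sign.

Conversely, let $p = w^m q$, where $m$ is odd and $w$ is irreducible, changes sign, and does not divide $q$.
Choose $k \in \var(w)$.
Then $w$ does not divide $q \cdot \partial w / \partial x_k$.
By the criterion, there is a real point at which $w=0$, $\partial w / \partial x_k \neq 0$, and $q \neq 0$.
Near this point, $w$ changes sign and $q$ does not vanish.
\end{proof}

\end{document}
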